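\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\U}{\mathcal{U}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\textbf{On locally solvable NIP groups}}
\bigskip

{\small
\noindent\textbf{Abstract:} By a theorem of Zassenhaus, a linear group is solvable as soon as its finitely generated subgroups are. We prove a local-to-global theorem of this kind for all groups definable, or type-definable, in NIP theories: if every finitely generated subgroup of $G$ in the monster model is solvable (resp.\ virtually solvable), then $G$ is solvable (resp.\ virtually solvable). We assume no rank, no chain condition, and no bound on derived lengths. It follows that an NIP group satisfies the Tits alternative whenever its finitely generated subgroups do. More generally, solvability of any verbal subgroup defined by one word can be tested on finitely generated subgroups. The proof rests on a theorem about arbitrary groups, obtained from the Fox calculus and the Leavitt relations. That theorem also shows that a locally solvable group whose two-generator subgroups have derived length at most $s$ has a normal series of length at most $s$ with locally nilpotent factors.
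\medskip

\noindent\textbf{AI Declaration:} The mathematics and the text of this paper were produced by an AI system.
\medskip

\noindent\textbf{Notation:} $T$ is a complete NIP theory with monster model $\C$, and $G$ is a group type-definable in $T$ (for instance, a definable one). We identify $G$ with $G(\C)$. The letter $\Gamma$ stands for an abstract group, and $\Gamma^*$ for its ultrapower by a fixed non-principal ultrafilter on $\omega$. We write $\Gamma^{(j)}$ and $Z_j(\Gamma)$ for the derived and upper central series, and $C(B)$ for the centralizer of a set $B$. We put $[a,b]=a^{-1}b^{-1}ab$, and $[a,{}_mb]=[a,b,\dots,b]$ with $m$ copies of $b$. Throughout, $F$ is the free group on $x_1,\dots,x_n$, where $n\geqslant2$. For $w\in F$, the subgroup of $\Gamma$ generated by all values of $w$ is $w(\Gamma)$. A group `satisfies' $\Sigma\subseteq F$ if every word in $\Sigma$ is a law of it. Finally, $[m]=\{1,\dots,m\}$.
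}

\section{Introduction}

Much of what is known about groups definable in NIP theories concerns their types and measures. The theory is most complete for the definably amenable groups, which were studied in \cite{HPP,HP,CS} and which Stonestrom \cite{St} characterized as the groups with a global f-generic type. As is stressed in \cite{St}, one would also like a structure theory that applies to every NIP group. On the algebraic side, few theorems have that generality. This paper proves one, concerning solvability.

The simplest reason for a group to be definably amenable is that it is virtually solvable. Since amenability is a local property, it is enough that the finitely generated subgroups of the monster model be virtually solvable. We ask whether this weaker condition produces any new groups. Without NIP it does. Razmyslov \cite{Ra} constructed non-solvable locally finite groups of exponent $p$ for each prime $p\geqslant5$, and their saturated models are again locally finite.

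The known positive results on such questions use some form of dimension. Zassenhaus \cite{Za} bounded the derived length of a solvable linear group in terms of its degree, so locally solvable linear groups are solvable. Bryant and Hartley \cite{BH} proved that a \emph{periodic} locally solvable group with the minimal condition on centralizers is solvable, and Khukhro \cite{Kh} gave a quantitative version. These theorems apply to periodic subgroups of stable groups. For NIP groups, de Aldama \cite{dA} constructed definable envelopes of solvable normal subgroups, and Macpherson and Tent \cite{MT} proved that a pseudofinite NIP group with bounded centralizer chains is virtually solvable. For rings, a Nagata--Higman theorem under NIP was recently obtained in \cite{DDT}. Our main result needs neither periodicity nor a chain condition.

\begin{theorem}\label{A}
Let $G$ be a group type-definable in an NIP theory.
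\begin{enumerate}
\item If every finitely generated subgroup of $G(\C)$ is solvable, then $G$ is solvable.
\item If every finitely generated subgroup of $G(\C)$ is virtually solvable, then $G$ is virtually solvable. If moreover $G$ is definable, then it has a definable solvable normal subgroup of finite index.
\end{enumerate}
\end{theorem}

This is proved as Corollaries \ref{mainsolv} and \ref{mainvirt}. We do not know of a proof of (1) in the literature even for stable groups. Part (2) uses the classification of finite simple groups, and part (1) does not.

The following example shows why saturation is needed, and why the classical arguments cannot be adapted. Take an algebraically closed valued field with value group $\mathbb{Q}$ and residue characteristic different from $2$. Let $\mathcal{O}$ be the valuation ring, $\mathfrak{m}$ the maximal ideal, and $0\neq t\in\mathfrak{m}$. The group
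\[
H=\ker\big(\mathrm{SL}_2(\mathcal{O}/t\mathcal{O})\to\mathrm{SL}_2(\mathcal{O}/\mathfrak{m})\big)
\]
is interpretable in an NIP structure. Any finitely many of its elements are congruent to $1$ modulo a single $a\in\mathfrak{m}$, and some power of $a$ lies in $t\mathcal{O}$, so $H$ is locally nilpotent. On the other hand $\mathfrak{m}^2=\mathfrak{m}$, and the usual commutator relations show that $H$ is perfect. Thus an NIP group can have nilpotent subgroups of unbounded derived length.

Part (1) of Theorem \ref{A} is the case $w=x_1$ of a statement about arbitrary words.

\begin{theorem}\label{B}
Let $G$ be a group type-definable in an NIP theory, and let $w$ be a group word. If $w(P)$ is solvable for every finitely generated subgroup $P$ of $G(\C)$, then $w(G)$ is solvable.
\end{theorem}

This is Corollary \ref{mainsolv}. There are two obstacles to proving it. The first is that having derived length at most $s$ is not a first-order condition on a generating tuple, so compactness does not make the hypothesis uniform. The second is that the formulas needed to describe the successive quotients of a solvable group become more complicated at each step. Any bound supplied by NIP therefore grows during an induction on derived length.

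We deal with both obstacles by constructing, independently of $G$, a sequence $\Sigma_0=\{w\},\Sigma_1,\dots$ of \emph{finite} sets of words. Compactness shows that $G$ satisfies some $\Sigma_s$. If a group satisfies $\Sigma_{i+1}$, then the values of the words in $\Sigma_i$ act nilpotently on its abelian normal subgroups. We then use NIP to show that these values generate a solvable subgroup, and we induct on $s$. The construction of the sets $\Sigma_i$ involves no model theory, and it also gives the following.

\begin{theorem}\label{Cc}
Let $\Gamma$ be any locally solvable group whose two-generator subgroups have derived length at most $s$. Then $\Gamma$ has a series $\Gamma=\Gamma_0\geqslant\dots\geqslant\Gamma_s=1$ of verbal subgroups with locally nilpotent factors.
\end{theorem}

This is Theorem \ref{HPlength}. For finite groups, the resulting bound on the Fitting height follows from a theorem of Carter, Fischer and Hawkes \cite{CFH}. In the finite case one can compare the number of derivations into an irreducible module with the number of inner ones. For infinite modules we replace that count by an argument with the Leavitt relations.

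In Section \ref{applications} we give two applications. First, an NIP group satisfies the Tits alternative if its finitely generated subgroups do. Second, for each $s$, the normal subgroups of derived length at most $s$ generate a solvable subgroup. We do not prove the Tits alternative itself for NIP groups. That would include a positive solution of the Burnside problem for stable groups, which to our knowledge is open.

\section{Preliminaries}

\subsection{Equations and Breadth}

We will use NIP only for equations. It is convenient to isolate this property, since it passes to subgroups that are not definable.

\begin{definition}
A group $\Gamma$ is `equationally NIP' if for every word $v(\bar x,\bar y)$ there is a bound on those $m$ for which $\Gamma$ contains tuples $\bar a_i$ ($i\in[m]$) and $\bar b_S$ ($S\subseteq[m]$) with $v(\bar a_i,\bar b_S)=1\iff i\in S$.
\end{definition}

Every subgroup of $G$ is equationally NIP. Recall that NIP relations are closed under Boolean combinations and under exchanging the two tuples of variables \cite[Chapter 2]{Si}.

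Let $\U$ be a family of subgroups of a group. An `independent system' of size $m$ for $\U$ consists of elements $g_1,\dots,g_m$ and members $U_1,\dots,U_m$ of $\U$ with $g_i\in U_j\iff i\neq j$. The `breadth' of $\U$ is the supremum of the sizes of such systems. Given an independent system and $S\subseteq[m]$, let $g_S$ be the product of the $g_i$, $i\in S$, in increasing order. Then
\begin{equation}\label{products}
g_S\in U_j\iff j\notin S.
\end{equation}
This observation, and the next lemma, are due to Baldwin and Saxl \cite{BS}.

\begin{lemma}\label{BS}
Let $\Gamma$ be equationally NIP. Then the family $\{C(z):z\in\Gamma\}$ has finite breadth $d_0$. For every $B\subseteq\Gamma$ and every finite $E\subseteq\Gamma$, there is $B_0\subseteq B$ with $|B_0|\leqslant d_0$ and $C(B_0)\cap E=C(B)\cap E$.
\end{lemma}
\begin{proof}
The first claim follows from (\ref{products}), since the relation $[x,z]=1$ is NIP. For the second, some finite $B_0\subseteq B$ satisfies $C(B_0)\cap E=C(B)\cap E$. Take a minimal one. For each $b\in B_0$, some element of $E$ commutes with all of $B_0\setminus\{b\}$ and not with $b$. This gives an independent system of size $|B_0|$.
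\end{proof}

We will also use the dual form of this argument.

\begin{lemma}\label{dense}
Let $\U$ be a family of subgroups of breadth at most $d$, and let $X$ be a finite set of elements. There is $Y\subseteq X$ with $|Y|\leqslant d$ such that every member of $\U$ containing $Y$ contains $X$.
\end{lemma}
\begin{proof}
Take $Y\subseteq X$ minimal with the last property. For each $y\in Y$ there is $U_y\in\U$ which contains $Y\setminus\{y\}$ but not $X$. Then $y\notin U_y$, so we have an independent system of size $|Y|$.
\end{proof}

\subsection{Quotients and Ultrapowers}

A quotient of an equationally NIP group need not be equationally NIP. The following substitute is a quantifier-free version of the envelope construction in \cite{dA}.

\begin{lemma}\label{envelope}
Let $\Gamma$ be equationally NIP, and let $N$ be a solvable normal subgroup. Then there is a solvable normal subgroup $N_1\geqslant N$ such that $\Gamma/N_1$ is equationally NIP.
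\end{lemma}
\begin{proof}
We first show that $\Gamma/C(B)$ is equationally NIP whenever $B$ is a normal subgroup. Suppose $v(\bar a_i,\bar b_S)\in C(B)\iff i\in S$, for $i\in[m]$ and $S\subseteq[m]$. Apply Lemma \ref{BS} to the finite set of all the elements $v(\bar a_i,\bar b_S)$. We obtain $c_1,\dots,c_{d_0}\in B$ such that
\[
\bigwedge_{l\leqslant d_0}[v(\bar a_i,\bar b_S),c_l]=1\iff i\in S.
\]
The left side is an instance of a fixed NIP relation, so $m$ is bounded.

Now induct on the derived length of $N$, the case $N=1$ being trivial. Let $A$ be the last non-trivial term of the derived series of $N$, and put $A_1=C(C(A))$. This is a normal subgroup containing $A$. Since $A\leqslant C(A)$, we have $A_1\leqslant C(A)$, and so $A_1$ is abelian. The group $\Gamma/A_1$ is equationally NIP, and the image of $N$ in it has smaller derived length.
\end{proof}

We use the following standard properties of ultrapowers without further comment. The group $\Gamma^*$ is $\aleph_1$-saturated. If $\Delta$ is a quotient of $\Gamma$, then each finitely generated subgroup of $\Delta^*$ is a quotient of a finitely generated subgroup of $\Gamma^*$. If $\Gamma$ is $\aleph_1$-saturated, or if $\Gamma=G(\C)$, then each finitely generated subgroup of $\Gamma^*$ embeds in $\Gamma$.

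\subsection{Facts from Group Theory}

Let $\varepsilon$ be the augmentation of the group ring of $F$, over $\mathbb{Z}$ or over a field, and let $\partial_1,\dots,\partial_n$ be the Fox derivatives \cite{Fox}. They are characterized by
\begin{equation}\label{fox}
z=\varepsilon(z)+\sum_{i=1}^n(\partial_iz)(x_i-1).
\end{equation}
If $g\in F$ is a reduced word, then $\partial_ig$ is the sum of a term $h$ for each initial segment of the form $hx_i$, and a term $-hx_i^{-1}$ for each initial segment of the form $hx_i^{-1}$.

A `derivation' from $F$ to a left $F$-module $W$ is a map $c$ with $c(gh)=c(g)+g\,c(h)$. The values $c(x_i)$ can be prescribed freely, and $c(g)=\sum_i(\partial_ig)\,c(x_i)$.

\begin{fact}[Magnus]\label{magnus}
Over any field, if $1\neq g\in F$, then some iterated Fox derivative of $g-1$ has non-zero augmentation.
\end{fact}

Indeed, by (\ref{fox}) these augmentations are the coefficients of the image of $g-1$ under $x_i\mapsto1+X_i$ in the ring of non-commutative power series. Write $g=x_{i_1}^{e_1}\cdots x_{i_k}^{e_k}$, with all $e_l\neq0$ and consecutive indices distinct. Let $q_l$ be the largest power of the characteristic dividing $e_l$, or $1$ in characteristic zero. Then $X_{i_1}^{q_1}\cdots X_{i_k}^{q_k}$ has non-zero coefficient.

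An element $g$ of a group is `left Engel' if for every $a$ there is $m$ with $[a,{}_mg]=1$.

\begin{fact}[Gruenberg \cite{Gr}]\label{gruenberg}
In a solvable group, any finitely many left Engel elements generate a nilpotent subgroup.
\end{fact}

The last two facts are needed only in Section \ref{virtual}. The first depends on the classification of finite simple groups.

\begin{fact}[Jones \cite{Jo}]\label{jones}
Up to isomorphism, only finitely many non-abelian finite simple groups satisfy a given non-trivial law.
\end{fact}

\begin{fact}[{see \cite[Chapters 6 and 8]{KS}}]\label{finitefacts}
\leavevmode
\begin{enumerate}
\item The components of a finite group $P$ commute with one another. If $E$ is their product, then the centralizer in $P$ of $E\prod_pO_p(P)$ is abelian.
\item If a finite abelian $q$-group $Q$ acts on a finite $p$-group $V$, where $p\neq q$, then $V$ is generated by the subgroups $C_V(Q_1)$ with $Q/Q_1$ cyclic.
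\end{enumerate}
\end{fact}

\section{Results}

\subsection{Generating Sets}

We begin with the main use of NIP. The point of the proof is that one family of subgroups, of bounded breadth, controls all terms of the derived series at once.

\begin{proposition}\label{generating}
Let $\Gamma$ be equationally NIP and let $X\subseteq\Gamma$. Suppose that for each $k$ there is $c(k)$ such that any $k$ elements of $X$ generate a nilpotent group of class at most $c(k)$. Then $\langle X\rangle$ is solvable.
\end{proposition}
\begin{proof}
Let $X_0\subseteq X$ be finite and put $P=\langle X_0\rangle$. It suffices to bound the derived length of $P$ independently of $X_0$. For $z\in P$ and $B$ a normal subgroup of $P$, put
\[
U_{z,B}=\{x\in P:[z,x]\in C(B)\}.
\]
This is a subgroup, being the preimage of the centralizer of $z$ in $P/C_P(B)$.

We claim that the family of all the $U_{z,B}$ has breadth at most some $d$ that depends only on $\Gamma$. Take an independent system $g_i$, $U_{z_j,B_j}$ of size $m$. Apply Lemma \ref{BS} to each $B_j$ and the finite set of commutators $[z_j,g_S]$. By (\ref{products}), we obtain $b_{j1},\dots,b_{jd_0}\in B_j$ with
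\[
\bigwedge_{l\leqslant d_0}[[z_j,g_S],b_{jl}]=1\iff j\notin S.
\]
The left side is an instance of a fixed NIP relation, so $m$ is bounded, as claimed.

By Lemma \ref{dense}, choose $Y\subseteq X_0$ of size at most $d$ such that $Y\subseteq U_{z,B}$ implies $U_{z,B}=P$. Then $H=\langle Y\rangle$ is nilpotent of class at most $c=c(d)$. Put $K_j=C_P(P^{(j)})$. By the choice of $Y$, for all $z\in P$ and $j\geqslant0$,
\begin{equation}\label{central}
\text{if }[z,y]\in K_j\text{ for all }y\in Y,\text{ then }z\text{ is central in }P/K_j.
\end{equation}

We show by induction that $Z_j(H)\leqslant K_j$. This is clear for $j=0$. Suppose it holds for $j$, and let $z\in Z_{j+1}(H)$. By (\ref{central}) we have $[\langle z\rangle,P^{(j)}]\leqslant K_j$, so that $[\langle z\rangle,P^{(j)},P^{(j)}]=1$. By the three subgroups lemma, $z$ centralizes $[P^{(j)},P^{(j)}]$. Thus $z\in K_{j+1}$.

In particular $H\leqslant K_c$, so every element of $P^{(c)}$ commutes with $Y$. Since $K_0=Z(P)$, applying (\ref{central}) with $j=0$ gives $P^{(c)}\leqslant Z_2(P)$. Hence $P^{(c+2)}=1$.
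\end{proof}

\subsection{Modules over Free Groups}

This subsection and the next concern arbitrary groups. The maps $\alpha_j$ below satisfy the relations studied by Leavitt \cite{Le}, and the argument resembles the proof that his algebras are simple. For related localizations of free algebras see \cite{RR}.

\begin{lemma}\label{leavitt}
Let $\kappa$ be a field and $W$ a non-zero $\kappa[F]$-module. If the map $W\to W^n$ given by $e\mapsto((x_i-1)e)_{i\in[n]}$ is surjective, then $F$ acts faithfully on $W$.
\end{lemma}
\begin{proof}
Choose linear maps $\alpha_1,\dots,\alpha_n:W\to W$ with $(x_i-1)\alpha_j=\delta_{ij}\,\mathrm{id}$. By (\ref{fox}), for $z\in\kappa[F]$ we have the identity of operators
\[
z\alpha_j=\varepsilon(z)\alpha_j+\partial_jz.
\]
Given indices $j_1,\dots,j_q$, put $z_0=z$ and $z_l=\partial_{j_l}z_{l-1}$. Iterating the identity gives
\begin{equation}\label{iterate}
z\alpha_{j_1}\cdots\alpha_{j_q}=z_q+\sum_{l=0}^{q-1}\varepsilon(z_l)\,\alpha_{j_{l+1}}\cdots\alpha_{j_q}.
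\end{equation}

Suppose that $g\neq1$ acts trivially, and take $z=g-1$. By Fact \ref{magnus}, choose $j_1,\dots,j_p$ with $\varepsilon(z_p)\neq0$ and with $p$ as small as possible. Continue the sequence by
\[
(j_{p+1},\dots,j_q)=(1,\ 1,2,\ 1,2,\ \dots,\ 1,2).
\]

We claim that $z_q=0$ if the block $1,2$ is repeated often enough. For a reduced word $h$, the element $\partial_ih$ is a combination of initial segments of $h$, and $h$ itself occurs only if $h$ ends in $x_i^{-1}$. So $\partial_i$ never increases the maximal length of a word in the support, and $\partial_2\partial_1$ strictly decreases it unless the result is zero. This proves the claim. Now (\ref{iterate}) reads
\[
0=\sum_{l=p}^{q-1}\varepsilon(z_l)\,\alpha_{j_{l+1}}\cdots\alpha_{j_q}.
\]

Multiply this on the left by $(x_{j_q}-1)\cdots(x_{j_{p+1}}-1)$. The term with $l=p$ becomes $\varepsilon(z_p)\,\mathrm{id}$. A term with $l>p$ becomes zero unless the proper final segment $(j_{l+1},\dots,j_q)$ is also an initial segment of $(j_{p+1},\dots,j_q)$. This never happens: the sequence begins with $1$ and ends with $2$, and the pair $1,1$ occurs only at its start. Thus $\varepsilon(z_p)\,\mathrm{id}=0$, contradicting $W\neq0$.
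\end{proof}

\begin{proposition}\label{nilpotent}
Let $1\neq u\in F$, and let $M$ be the normal closure of $u$. Let $J$ be the two-sided ideal of $\mathbb{Z}[F]$ generated by the elements $\partial_ir$, for $i\in[n]$ and $r\in[M,M]$. Then $(u-1)^m\in J$ for some $m\geqslant1$.
\end{proposition}
\begin{proof}
Put $S=\mathbb{Z}[F]/J$. By (\ref{fox}) we have $r-1\in J$ for all $r\in[M,M]$. So the image $R$ of $\mathbb{Z}[M]$ in $S$ is a commutative ring, on which $F$ acts by conjugation. Suppose that $u-1$ is not nilpotent in $R$, and choose a minimal prime ideal $\p$ of $R$ that does not contain it. Let $K$ be the fraction field of $R/\p$, and let $F_0\geqslant M$ be the stabilizer of $\p$ in $F$. We will construct a module that contradicts Lemma \ref{leavitt}.

\medskip\noindent\emph{Step 1. There is a cyclic left $S$-module $A=Sv$ such that the annihilator of $v$ in $R$ is $\p$.}

By minimality of $\p$, every element of $\p R_\p$ is nilpotent. So for finite $I\subseteq\p$ the ideal $IR_\p$ is nilpotent, and it annihilates a non-zero element of $R_\p$. Clearing denominators gives $\rho_I\in R$ with $I\rho_I=0$ and with $\sigma\rho_I\neq0$ for all $\sigma\in R\setminus\p$. Take an ultrafilter on the set of such $I$ that contains $\{I:\rho\in I\}$ for every $\rho\in\p$. In the corresponding ultrapower of the left module $S$, the element $v=(\rho_I)_I$ is as required.

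\medskip\noindent\emph{Step 2. Localization.}

Let $V=A_\p$ be the localization of the $R$-module $A$, and let $\pi:A\to V$ be the natural map. The group $F_0$ acts on $V$, and $\pi$ is $F_0$-equivariant. The module $A$ is additively generated by the elements $gv$ for $g\in F$, and the annihilator of $gv$ in $R$ is the minimal prime $g\p g^{-1}$. If $g\notin F_0$, this prime is not contained in $\p$, so $\pi(gv)=0$. It follows that $\p V=0$. Also $\pi(v)\neq0$.

Thus $V$ is a non-zero $K$-vector space, spanned by $\pi(A)$, on which $F_0$ acts semilinearly. Each $h\in M$ acts on it by a scalar $\chi(h)$, and $\chi(u)\neq1$. Let $W$ be the coinduced module
\[
W=\{f:F\to V\mid f(hg)=hf(g)\text{ for all }h\in F_0,\ g\in F\},\qquad (gf)(g')=f(g'g).
\]
It is a non-zero $F$-module over the prime field of $K$.

\medskip\noindent\emph{Step 3. $JW=0$.}

Since $J$ is an ideal, it suffices to show that $\sum_gn_gf(g)=0$ whenever $f\in W$ and $z=\sum_gn_gg\in J$. For $g\in F$, let $\sigma_g:R\to K$ be the ring homomorphism that sends $\rho$ to the class of $g\rho g^{-1}$. For all $a\in A$ and $\rho\in R$,
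\[
0=\pi(z\rho a)=\sum_gn_g\,\sigma_g(\rho)\,\pi(ga).
\]
Partition the support of $z$ according to the homomorphism $\sigma_g$. Distinct homomorphisms $R\to K$ are linearly independent over $K$, by Dedekind's lemma. So for each class $D$ of the partition,
\[
\sum_{g\in D}n_g\,\pi(ga)=0\qquad\text{for all }a\in A.
\]

Fix $g_D\in D$. For $g\in D$, conjugation by $gg_D^{-1}$ preserves every element of $R$ modulo $\p$. Hence $gg_D^{-1}$ lies in $F_0$ and acts $K$-linearly on $V$. The operator $z_D=\sum_{g\in D}n_g\,gg_D^{-1}$ is therefore $K$-linear. It vanishes on $\pi(g_DA)=\pi(A)$, and so on $V$. We conclude that $\sum_gn_gf(g)=\sum_Dz_Df(g_D)=0$.

\medskip\noindent\emph{Step 4. Every derivation $c:F\to W$ has the form $c(g)=(g-1)e$ for some $e\in W$.}

By Step 3, $c$ vanishes on $[M,M]$. So for $h,h'\in M$ we have $c(hh')=c(h'h)$, that is,
\begin{equation}\label{commute}
(h-1)c(h')=(h'-1)c(h).
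\end{equation}
Choose representatives $g_\lambda$ for the right cosets of $F_0$. The map $f\mapsto(f(g_\lambda))_\lambda$ identifies $W$ with a direct product of copies of $V$. An element $h\in M$ acts on the $\lambda$-th factor by the scalar $\chi(g_\lambda hg_\lambda^{-1})$. In particular $u_\lambda=g_\lambda^{-1}ug_\lambda$ acts there by $\chi(u)\neq1$, so $M$ has no non-zero fixed point in $W$.

Define $e\in W$ by $e(g_\lambda)=(\chi(u)-1)^{-1}c(u_\lambda)(g_\lambda)$. Taking $h'=u_\lambda$ in (\ref{commute}) and reading the $\lambda$-th coordinate shows that $c(h)=(h-1)e$ for all $h\in M$. So the derivation $c'(g)=c(g)-(g-1)e$ vanishes on $M$. For $g\in F$ and $h\in M$ we then have
\[
h\,c'(g)=c'(hg)=c'(g\cdot g^{-1}hg)=c'(g).
\]
Thus $c'(g)$ is fixed by $M$, and $c'=0$.

\medskip
The values of a derivation on $x_1,\dots,x_n$ are arbitrary, so Step 4 says that $W$ satisfies the hypothesis of Lemma \ref{leavitt}. Hence $F$ acts faithfully on $W$. But $[M,M]$ acts trivially, by Step 3, and $[M,M]\neq1$ because a non-trivial normal subgroup of $F$ is non-abelian. This is the desired contradiction.
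\end{proof}

\subsection{Towers of Laws}

Only finitely many of the generators of $J$ are needed to express $(u-1)^m$. This has the following consequence for groups.

\begin{corollary}\label{laws}
Let $1\neq u\in F$ have normal closure $M$. There are a finite set $\Sigma(u)\subseteq[M,M]\setminus\{1\}$ and an integer $m$ with the following property. If $P$ is a group satisfying $\Sigma(u)$, if $A$ is an abelian normal subgroup of $P$, and if $g$ is a value of $u$ in $P$, then $[a,{}_mg]=1$ for all $a\in A$.
\end{corollary}
\begin{proof}
By Proposition \ref{nilpotent}, choose $m$ and a finite $\Sigma(u)$ such that $(u-1)^m$ lies in the ideal generated by the Fox derivatives of the words in $\Sigma(u)$. Write $g=\varphi(u)$ for a homomorphism $\varphi:F\to P$. Make $A$ an $F$-module by $h\cdot a=\varphi(h)a\varphi(h)^{-1}$.

Given $a_1,\dots,a_n\in A$, let $\varphi':F\to P$ send $x_i$ to $a_i\varphi(x_i)$. Then $c(h)=\varphi'(h)\varphi(h)^{-1}$ is the derivation into $A$ with $c(x_i)=a_i$. Each $r\in\Sigma(u)$ is a law of $P$, so in additive notation $0=c(r)=\sum_i(\partial_ir)a_i$. As the $a_i$ are arbitrary, each $\partial_ir$ annihilates $A$. Hence so does $(u-1)^m$. Finally, $[a,{}_mg]=(u^{-1}-1)^ma=(-u^{-1})^m(u-1)^ma=0$.
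\end{proof}

\begin{definition}\label{tower}
Let $1\neq w\in F$. The `tower over $w$' is the sequence of finite sets $\Sigma_0=\{w\}$ and $\Sigma_{i+1}=\bigcup_{u\in\Sigma_i}\Sigma(u)$.
\end{definition}

The tower has two properties that follow at once from Corollary \ref{laws}:
\begin{itemize}
\item[(T1)] $\Sigma_{i+1}$ lies in the normal closure of $\Sigma_i$. So if all words of $\Sigma_i$ vanish on a tuple, then so do all words of $\Sigma_{i+1}$.
\item[(T2)] $\Sigma_i$ lies in the $i$-th derived subgroup of the normal closure of $w$.
\end{itemize}

\begin{lemma}\label{values}
Suppose $\Gamma$ satisfies $\Sigma_{i+1}$, and $w(P)$ is solvable for every finitely generated $P\leqslant\Gamma$. Then any finitely many values in $\Gamma$ of words from $\Sigma_i$ generate a nilpotent group.
\end{lemma}
\begin{proof}
Let $P$ be generated by the tuples at which the words are evaluated, and put $N=w(P)$. By (T2) the given values lie in the solvable group $N$. Apply Corollary \ref{laws} to the abelian normal subgroup $N^{(j)}/N^{(j+1)}$ of $P/N^{(j+1)}$, for each $j$. This shows that each of the given values is a left Engel element of $N$. Now use Fact \ref{gruenberg}.
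\end{proof}

\begin{theorem}\label{HPlength}
Let $\Gamma$ be a locally solvable group whose two-generator subgroups have derived length at most $s$. Then $\Gamma$ has a series $\Gamma=\Gamma_0\geqslant\dots\geqslant\Gamma_s=1$ of verbal subgroups with locally nilpotent factors.
\end{theorem}
\begin{proof}
Take $n=2$ and the tower over $x_1$. Let $\Gamma_i$ be the subgroup generated by the values of the words in $\Sigma_i$. Then $\Gamma_0=\Gamma$, the series descends by (T1), and $\Gamma_s=1$ by (T2). Lemma \ref{values}, applied to $\Gamma/\Gamma_{i+1}$, shows that $\Gamma_i/\Gamma_{i+1}$ is locally nilpotent.
\end{proof}

\subsection{Main Result}

We can now combine the tower with Proposition \ref{generating}.

\begin{theorem}\label{main}
Let $\Gamma$ be equationally NIP and let $w\in F$. If $w(P)$ is solvable for every finitely generated $P\leqslant\Gamma^*$, then $w(\Gamma)$ is solvable.
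\end{theorem}
\begin{proof}
We may assume $w\neq1$. Let $(\Sigma_i)$ be the tower over $w$, and let $D_i$ be the set of $n$-tuples from $\Gamma^*$ on which all words of $\Sigma_i$ vanish. Each $D_i$ is definable, as $\Sigma_i$ is finite. The $D_i$ increase by (T1). Every tuple lies in some $D_i$, by (T2) and the hypothesis. By saturation, $\Gamma^*$ therefore satisfies some $\Sigma_s$.

We prove the theorem by induction on $s$, for all groups $\Gamma$ that satisfy $\Sigma_s$ and the hypotheses. If $s=0$, then $w(\Gamma)=1$. Suppose $s>0$, and let $X$ be the set of values in $\Gamma$ of the words in $\Sigma_{s-1}$.

By Lemma \ref{values}, any $k$ values in $\Gamma^*$ of these words generate a nilpotent group. The set of such values is definable. Generating a nilpotent group of class at most $c$ is a first-order condition on a $k$-tuple, since it says that the commutators of weight $c+1$ in the entries vanish. So by saturation the class is bounded in terms of $k$. By Proposition \ref{generating}, the normal subgroup $\langle X\rangle$ is solvable.

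By Lemma \ref{envelope}, there is a solvable normal subgroup $N\geqslant\langle X\rangle$ such that $\Gamma/N$ is equationally NIP. The group $\Gamma/N$ inherits the hypothesis on $w$, and it satisfies $\Sigma_{s-1}$. By induction $w(\Gamma/N)$ is solvable, and hence so is $w(\Gamma)$.
\end{proof}

\begin{corollary}\label{mainsolv}
Let $w$ be a word such that $w(P)$ is solvable for every finitely generated $P\leqslant G$. Then $w(G)$ is solvable. In particular, if $G$ is locally solvable then it is solvable.
\end{corollary}
\begin{proof}
The group $G$ is equationally NIP, and finitely generated subgroups of $G^*$ embed in $G$. So Theorem \ref{main} applies. For the last claim take $w=x_1$.
\end{proof}

\section{The virtually solvable case}\label{virtual}

For part (2) of Theorem \ref{A}, we will apply Theorem \ref{main} to a word $x_1^e$ and then treat the quotient, which has finite exponent. The first lemma provides $e$. It does not use NIP.

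\begin{lemma}\label{exponent}
Let $\Lambda$ be an $\aleph_1$-saturated group whose finitely generated subgroups are virtually solvable. There is $e\geqslant1$ such that, for every finitely generated $P\leqslant\Lambda$, the $e$-th powers of the elements of $P$ generate a solvable group.
\end{lemma}
\begin{proof}
First, $\Lambda$ satisfies a non-trivial law. Indeed, the normal closures of finitely many non-trivial words in two variables have non-trivial intersection. If $\Lambda$ had no law, then any finitely many such words would be simultaneously non-trivial on some pair. By saturation $\Lambda$ would contain a non-abelian free group.

For finitely generated $P\leqslant\Lambda$, let $\bar P$ be the quotient of $P$ by its largest solvable normal subgroup. Then $\bar P$ is finite, its socle is a direct product of non-abelian simple groups, and the socle has trivial centralizer. By Fact \ref{jones}, the simple factors have order at most some $b$ independent of $P$.

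We claim there is $L$, independent of $P$, such that each element of $\bar P$ permutes the simple factors with orbits of length at most $L$. Otherwise there are finitely generated subgroups $P_\nu$ ($\nu\in\omega$), elements $g_\nu\in P_\nu$, and simple factors $T_\nu$ of the socle of $\bar P_\nu$, such that the orbit of $T_\nu$ under $\langle g_\nu\rangle$ has length greater than $\nu$. We may assume that all $T_\nu$ are isomorphic. Lift the elements of $T_\nu$ to $P_\nu$. In the ultraproduct of the $P_\nu$, these lifts together with $(g_\nu)_\nu$ generate a finitely generated subgroup of $\Lambda^*$, which is virtually solvable.

The image $Q$ of this subgroup in the ultraproduct of the $\bar P_\nu$ contains infinitely many pairwise commuting non-abelian finite simple groups. In any finite quotient of $Q$, two of them have the same image, which is then abelian and hence trivial. So every normal subgroup of finite index in $Q$ contains one of them. This contradicts the virtual solvability of $Q$, and proves the claim.

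For $g\in\bar P$, the element $g^{L!}$ normalizes each simple factor, and its $b!$-th power centralizes each of them. So $\bar P$ has exponent dividing $e=L!\,b!$.
\end{proof}

The next argument is of the kind used for finite groups with short centralizer chains in \cite{Kh,BV,MT}. Here we have only a bound on breadth.

\begin{lemma}\label{finite}
Let $P$ be a finite group of exponent dividing $e$, in which the centralizers of elements form a family of breadth at most $d$. Then $P$ has a solvable normal subgroup whose index is bounded in terms of $d$ and $e$.
\end{lemma}
\begin{proof}
In this proof, `bounded' means in terms of $d$ and $e$. Let $E$ be the product of the components of $P$. Choosing a non-commuting pair in each component gives an independent system, so there are at most $d$ components. By Fact \ref{jones}, $E/Z(E)$ has bounded order. Since $E$ is perfect, an element centralizing $E/Z(E)$ centralizes $E$. So $C_P(E)$ has bounded index.

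Fix a prime $p$ dividing $e$. Put $V=O_p(P)$ and $X_p=P/C_P(V)$. Let $Q\leqslant X_p$ be an elementary abelian $q$-group of rank $r$, where $q\neq p$. We show that $r\leqslant d$.

Call a subgroup $Q_1$ of index $q$ in $Q$ `useful' if $C_V(Q_1)\neq C_V(Q)$. By Fact \ref{finitefacts}(2), an element of $Q$ lying in all useful subgroups centralizes $V$, and so is trivial. Hence there are useful subgroups $Q_1,\dots,Q_r$ with trivial intersection. Choose $g_i\in\bigcap_{j\neq i}Q_j\setminus Q_i$ and $z_j\in C_V(Q_j)\setminus C_V(Q)$. Then $g_i$ fixes $z_j$ if and only if $i\neq j$. Lifting the $g_i$ to $P$ gives an independent system, so $r\leqslant d$.

A maximal abelian normal subgroup of a Sylow $q$-subgroup of $X_p$ is self-centralizing in that Sylow subgroup, and by the above it has order at most $e^d$. So the Sylow $q$-subgroups of $X_p$ have bounded order for all $q\neq p$. Therefore a Sylow $p$-subgroup of $X_p$ has bounded index, and so does its normal core $O_p(X_p)$.

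Let $P_1$ be the intersection of $C_P(E)$ with the preimages of the groups $O_p(X_p)$, for all $p$ dividing $e$. It is a normal subgroup of bounded index. It maps to the nilpotent group $\prod_pO_p(X_p)$, and the kernel is abelian by Fact \ref{finitefacts}(1). So $P_1$ is solvable.
\end{proof}

\begin{theorem}\label{virt}
Let $\Gamma$ be equationally NIP. If every finitely generated subgroup of $\Gamma^*$ is virtually solvable, then $\Gamma$ is virtually solvable.
\end{theorem}
\begin{proof}
Let $e$ be given by Lemma \ref{exponent} for $\Lambda=\Gamma^*$. By Theorem \ref{main} with $w=x_1^e$, the $e$-th powers generate a solvable normal subgroup of $\Gamma$. By Lemma \ref{envelope}, it lies in a solvable normal subgroup $N$ such that $\Delta=\Gamma/N$ is equationally NIP. It suffices to show that $\Delta$ is virtually solvable.

The finitely generated subgroups of $\Delta^*$ are virtually solvable and of exponent dividing $e$, so they are finite. By Lemmas \ref{BS} and \ref{finite}, there is $b$ such that each finite $P\leqslant\Delta$ has a solvable normal subgroup $P_1$ of index at most $b$. Take an ultrafilter on the set of finite subgroups of $\Delta$ that contains $\{P:g\in P\}$ for every $g\in\Delta$. We obtain a homomorphism from $\Delta$ to the ultraproduct of the groups $P/P_1$, which has order at most $b$. Let $\Delta_0$ be its kernel.

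Every finite subgroup of $\Delta_0$ lies in some $P_1$, and so is solvable. A finitely generated subgroup of $\Delta_0^*$ is finite, so by \L{}o\'s's theorem it embeds in $\Delta_0$, and it too is solvable. By Theorem \ref{main} with $w=x_1$, the group $\Delta_0$ is solvable.
\end{proof}

\begin{corollary}\label{mainvirt}
If every finitely generated subgroup of $G$ is virtually solvable, then $G$ is virtually solvable. If moreover $G$ is definable, then it has a definable solvable normal subgroup of finite index.
\end{corollary}
\begin{proof}
The first claim follows from Theorem \ref{virt}. For the second, let $R$ be the largest solvable normal subgroup of $G$, and let $s$ be its derived length. Then $g\in R$ if and only if the normal closure of $g$ has derived length at most $s$. This holds if and only if the $s$-th derived word, in $2^s$ variables, vanishes on all tuples of conjugates of $g$. That is a first-order condition on $g$.
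\end{proof}

\section{Applications}\label{applications}

Say that a group `satisfies the Tits alternative' if it is virtually solvable or contains a non-abelian free group. This property does not in general pass from finitely generated subgroups to the whole group, as Razmyslov's groups show.

\begin{corollary}
If every finitely generated subgroup of $G$ satisfies the Tits alternative, then so does $G$. In particular this holds if every finitely generated subgroup of $G$ is linear, with the degree and the field allowed to depend on the subgroup.
\end{corollary}
\begin{proof}
If $G$ contains no non-abelian free group, then its finitely generated subgroups are virtually solvable, and Corollary \ref{mainvirt} applies. The second claim follows from the theorem of Tits \cite{Ti} on finitely generated linear groups.
\end{proof}

Our second application concerns the solvable radical, that is, the subgroup generated by all solvable normal subgroups. The group $H$ from the introduction is perfect and is the union of its nilpotent congruence subgroups, so the radical of an NIP group need not be solvable. The next result shows that this can only happen through an unbounded sequence of derived lengths.

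\begin{corollary}
Let $\Gamma$ be a subgroup of $G$. For each $s$, the normal subgroups of $\Gamma$ of derived length at most $s$ generate a solvable subgroup. Hence the solvable radical of $\Gamma$ is the union of a countable chain of solvable characteristic subgroups.
\end{corollary}
\begin{proof}
We prove the first claim for all equationally NIP groups $\Gamma$, by induction on $s$. The case $s=0$ is trivial. Let $X$ be the union of the abelian normal subgroups of $\Gamma$. By Fitting's theorem, any $k$ elements of $X$ generate a nilpotent group of class at most $k$. So $\langle X\rangle$ is solvable by Proposition \ref{generating}. Take a solvable normal subgroup $N\geqslant\langle X\rangle$ with $\Gamma/N$ equationally NIP, by Lemma \ref{envelope}. A normal subgroup of derived length at most $s$ has image of derived length at most $s-1$ in $\Gamma/N$, and the induction hypothesis applies. The second claim follows from the first.
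\end{proof}

It is natural to ask whether `virtually solvable' can be weakened to `elementary amenable' in the hypothesis of Theorem \ref{A}(2). Our proof does not give this. The words in the tower involve more and more conjugates of $w$, so they need not eventually vanish in a normal subgroup that is only locally solvable.

\end{document}
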